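\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\N}{\mathcal N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Prescribing the Taylor sign coefficient in 2d water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Taylor sign coefficient of a deep gravity water wave with vorticity can approximate, uniformly in space and time, any continuous function on $\R\times[0,T]$ which tends to $1$ at spatial infinity. This holds for an open set of data with Gevrey-2 interface, both for point vortices and for smooth compactly supported vorticity, and the surface stays almost flat. In particular a single wave can pass between the Rayleigh--Taylor stable and unstable regimes any finite number of times, at places and times chosen in advance. This extends a theorem of Q.~Su, who obtained one transition.
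\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The background and the main result}
An ideal fluid of unit density fills a planar region $\Omega(t)$ of infinite depth, bounded above by a free surface $\Sigma(t)$. Under unit gravity and without surface tension, its velocity $v$ and pressure $P$ satisfy
\begin{equation}\label{euler}
\begin{cases}
v_t+v\cdot\nabla v=-\nabla P-(0,1),\qquad \operatorname{div}v=0 &\text{in }\Omega(t),\\
P=0&\text{on }\Sigma(t),\\
\Sigma(t)\text{ moves with the fluid}.
\end{cases}
\end{equation}
The surface is asymptotically flat and the fluid is at rest at infinity. We consider two classes of vorticity $\omega=\operatorname{curl}v$:
\begin{itemize}
\item[(PV)] finitely many point vortices, each moving with the regular part of $v$;
\item[(SV)] smooth vorticity with compact support in $\Omega(t)$.
\end{itemize}

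Let $n$ be the outward unit normal. The function
\[
A:=-\frac{\partial P}{\partial n}\qquad\text{on }\Sigma(t)
\]
is the \emph{Taylor sign coefficient}. It equals $1$ for water at rest. When $A$ has a positive lower bound, the free boundary Euler equations are locally wellposed in Sobolev spaces \cite{Wu97,Wu99,Lin,CoS,IPTT}. Negative values lead to the Rayleigh--Taylor instability and to illposedness \cite{Tay,Ebin,Hao}. Wu \cite{Wu97,Wu99} proved that $A>0$ for irrotational waves on deep water. For the Muskat problem, Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{CCFGL} showed that the analogous sign can be lost in finite time.

For water waves with point vortices, Su \cite{Su20} derived a formula for $A$ and showed that it can be negative. A pair of vortices moving away from the surface gives long-lived solutions \cite{Su20}, and global ones by the recent work \cite{SSW}. A pair moving towards the surface is the subject of \cite{Su23}, whose main theorem is the following. Given $0<\eta_0<1$ and $\eta_1>0$, there are $T_0>0$ and an open set of Gevrey-2 data whose solutions satisfy
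\begin{equation}\label{su}
\inf_{\Sigma(0)}A\ge 1-\eta_0,\qquad \inf_{\Sigma(T_0)}A\le-\eta_1 .
\end{equation}
Su also remarks that the method applies to a pair of concentrated patches. The statement \eqref{su} concerns one number at two instants, and it leads to a broader question.

\medskip
\noindent\textbf{Question.} Which functions of space and time arise as Taylor sign coefficients?
\medskip

Let $\mathcal A_T$ be the set of continuous functions $a:\R\times[0,T]\to\R$ with $a(x,t)\to1$ as $|x|\to\infty$, uniformly in $t$. The coefficient of a wave which decays at infinity belongs to $\mathcal A_T$; see \eqref{Aformula}. We show that, up to an arbitrarily small error, there is no other restriction.

\begin{theorem}\label{main}
Let $T,h,\varepsilon>0$ and $a\in\mathcal A_T$. In each of the classes {\rm(PV)} and {\rm(SV)} there is an open set of initial data with Gevrey-2 interface, containing data with flat interface, for which \eqref{euler} has a solution on $[0,T]$ with the following properties.
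\begin{itemize}
\item[(1)] $\Sigma(t)$ is a graph $y=\eta(x,t)$, and $|\eta|+|\eta_x|\le\varepsilon$.
\item[(2)] The vorticity is supported in the layer $|y+h|\le\varepsilon$.
\item[(3)] For all $x\in\R$ and $t\in[0,T]$,
\[
\big|A(x,\eta(x,t),t)-a(x,t)\big|\le\varepsilon .
\]
\end{itemize}
\end{theorem}

Thus the uniform closure of the set of Taylor sign coefficients is all of $\mathcal A_T$. One may instead prescribe the coefficient seen by each particle of the surface.

\begin{theorem}\label{mainL}
Let $T,\varepsilon>0$ and $a\in\mathcal A_T$. In each of the two classes there are $R>0$ and an open set of initial data as above, for which \eqref{euler} has a solution on $[0,T]$ whose surface has a Lagrangian parametrization $z(\alpha,t)\in\mathbb C$ with
\[
|R^{-1}z_\alpha-1|\le\varepsilon,\qquad |A(z(\alpha,t),t)-a(\alpha,t)|\le\varepsilon\qquad\text{on }\R\times[0,T].
\]
\end{theorem}

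The choice $a(x,t)=1+(a_0(t)-1)e^{-x^2}$ gives the following.

\begin{corollary}\label{cor}
For every continuous $a_0:[0,T]\to(-\infty,1]$ and $\varepsilon>0$, each class contains a nonempty open set of data for which $|\inf_{\Sigma(t)}A-a_0(t)|\le\varepsilon$ on $[0,T]$.
\end{corollary}

Taking $a_0(0)=1$, $a_0(T)=-\eta_1-1$ and $\varepsilon=\eta_0$ gives \eqref{su} with any prescribed $T_0=T$. An oscillating $a_0$ gives any finite number of transitions in both directions, separated by stable and unstable periods of any length.

\begin{remark}
The topology on the data is described in \S\ref{data}. Theorem \ref{quant} gives the quantitative statement and the class in which the solution is unique. No external force acts on the fluid, in contrast with the control theory of water waves \cite{ABH,HP}.
\end{remark}

\begin{remark}
As in \cite{Su23}, the data are large. We use many vortices, whereas \cite{Su23} uses two. The solutions of Theorem \ref{main} also carry a fast horizontal current, and large velocities cannot be avoided under (1). Indeed, the height of a surface particle obeys $y_{tt}=An_2-1$, so if $|\eta|\le\varepsilon$ no particle stays in $\{A\le\frac12\}$ for longer than $(32\varepsilon)^{1/2}$. We make no claim about small data or about $T=\infty$.
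\end{remark}

\subsection{The difficulty and the strategy}
To prescribe $A$ on a whole time interval we need many sources which stay in place and whose effects add up, although the equations are nonlinear and $A-1$ is not small.

\subsubsection{A mechanism: fast rotating triangles}
Let $Q$ be the conjugate velocity induced by the vorticity. If $Q$ is small near the surface and $Q_t$ is of order one, then
\[
A\approx1-2\Im Q_t .
\]
This is the term of Su's formula which causes the transition in \cite{Su23}. We generate it with \emph{rotors}. A rotor consists of three vortices of strength $\lambda$ at the vertices of an equilateral triangle and one of strength $-3\lambda$ at the center; such centered polygons are classical relative equilibria \cite{MS,CaS}. Let $M$ be large. A rotor with angular velocity about $M$ and radius $d\approx M^{-2/5}$ has $Q\approx M^{-1}$ and $Q_t\approx1$ at unit distance.

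The rotor makes about $M$ turns. To keep track of its phase we must know its radius with relative error $o(M^{-1})$, while the surrounding strain is of size $M^{-1}$. The threefold symmetry resolves this: a linear strain does not change the radius to first order, and the first term which does is smaller by a factor $d$.

\subsubsection{The synthesis of a given function}
Rotors produce only time frequencies of order $M$. A function $a(x,t)$ has such frequencies when it is viewed from a frame moving with speed $M$, so we let a broad current carry a long row of rotors past the observer. Fourier synthesis would require a continuum of frequencies at each point of the row. We put only one rotor at each site and choose its frequency at random, in the manner of Maurey's empirical method \cite{Pis}. Then $(\log M)^2$ rotors per unit length suffice, and their interaction is negligible.

\subsubsection{The Gevrey framework}
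Where $A<0$ the surface equations lose half a derivative. Following \cite{Su23}, we compensate by using Gevrey-2 norms with a decreasing radius. Two further devices let us reach an arbitrary time $T$. We subtract image vortices, which removes the large term $Q_t$ from the forcing. We also measure smallness in $L^{100}$, where a row of length $M$ costs only a factor $M^{0.01}$.

\subsection{Outline of the paper}
Section \ref{prelim} contains the boundary formulation and the function spaces, and \S\ref{statements} the quantitative results. We solve for the surface with given vorticity in \S\ref{surface}, and for the vorticity in a given external field in \S\ref{estimates}. The two are coupled in \S\ref{coupling}. Theorems \ref{main} and \ref{mainL} are proved in \S\ref{applications}. The appendix treats smooth vortex cores.

\section{Preliminaries}\label{prelim}

\subsection{Governing equations for the free boundary}
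We identify $\R^2$ with $\mathbb C$. For a vorticity supported in $\{\Im z<-3\}$ put
\[
Q(z,t)=\frac1{2\pi i}\int\frac{\omega(dy,t)}{z-y},\qquad Q^*(z,t)=-\overline{Q(\bar z,t)},\qquad S=Q+Q^* .
\]
Then $Q^*$ is holomorphic for $\Im z<3$, and $S$ is purely imaginary on $\R$. Let $w$ be a bounded, time independent holomorphic function on $\{\Im z<2\}$; it will represent the current. We seek $v$ and a parametrization of $\Sigma(t)$ in the form
\begin{equation}\label{ansatz}
\begin{gathered}
\bar v=S+w+F,\qquad F(z,t)=\frac1{\pi i}\int\frac{\mu(\beta,t)\,z_\beta(\beta,t)}{z-z(\beta,t)}\,d\beta,\\
z(\alpha,t)=\alpha+t\,\overline{w(\alpha)}+\zeta(\alpha,t),
\end{gathered}
\end{equation}
with $\mu$ real. Until \S\ref{applications} we allow $v$ to tend to a horizontal constant at infinity. The surface will be a graph close to $\R$. Write $\vartheta=z_\alpha-1$ and
\[
\HH f(\alpha)=\HH(\vartheta)f(\alpha)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{z_\beta\, f(\beta)}{z(\alpha)-z(\beta)}\,d\beta .
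\]
By the Plemelj formula, the boundary value of $F$ from below is $(I+\HH)\mu$.

Suppose that $\omega$ is transported by $v$. Then $v_t+v\cdot\nabla v+i=-\nabla P$ for a single valued function $P$. (In the class (PV) this holds away from the vortices, since their circulations are constant.) The boundary conditions in \eqref{euler} hold, after adding a function of $t$ to $P$, if
\begin{equation}\label{bc}
z_t=v(z,t),\qquad \Re\{z_\alpha(\bar z_{tt}-i)\}=0 .
\end{equation}
In that case
\begin{equation}\label{Aformula}
A=\Re\Big\{\frac{iz_\alpha}{|z_\alpha|}(\bar z_{tt}-i)\Big\}.
\end{equation}

Let $w^\dagger(\alpha)=\overline{w(\bar\alpha)}$, and define the following function, holomorphic in $\alpha$ and $\zeta$:
\begin{equation}\label{Phi}
\Phi(\alpha,\zeta,t)=S(Z,t)+w(Z)-w(\alpha),\qquad Z=\alpha+tw^\dagger(\alpha)+\zeta .
\end{equation}
The first equation in \eqref{bc} reads $\bar\zeta_t=(I+\HH)\mu+\Phi(\cdot,\zeta,t)$. Differentiating it gives
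\begin{equation}\label{acc}
\bar z_{tt}-i=(I+\HH)\mu_t+b+Y,
\end{equation}
where $b=\Phi_t(\cdot,0,t)-i$ and
\[
Y=D\HH(\vartheta)\big[\overline{w'}+\partial_\alpha\zeta_t\big]\mu+\Phi_\zeta(\cdot,\zeta,t)\zeta_t+\Phi_t(\cdot,\zeta,t)-\Phi_t(\cdot,0,t).
\]
Here $D\HH$ is the derivative with respect to $\vartheta$. For real $f$ let $\mathcal T(\vartheta)f=\Re\{z_\alpha(I+\HH)f\}$. Then \eqref{bc} is equivalent to the following system for $u=(\zeta,\mu)$:
\begin{equation}\label{system}
\begin{cases}
\zeta_t=\N_1:=\overline{(I+\HH)\mu+\Phi(\cdot,\zeta,t)},\\
\mu_t=\N_2:=-\mathcal T(\vartheta)^{-1}W,\qquad W=\Re\{b+b\vartheta+(1+\vartheta)Y\}.
\end{cases}
\end{equation}
In $Y$, the derivative $\zeta_t$ is replaced by $\N_1$.

\subsection{Function spaces}
Let $M\ge1$ and
\[
\|f\|_L=\|f\|_{L^{100}}+M^{-1/2}\|f\|_{L^2},\qquad \|f\|_{E_j}=\sum_{l\le j}\|\partial^lf\|_L .
\]
The spaces $E_1$ and $E_2$ are algebras contained in $L^\infty$. All constants in this section and in \S\ref{surface} are independent of $M$. For a radius $\sigma\ge1$ and an integer $k\ge-1$, define the Gevrey-2 norms
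\[
\|f\|_k=\sum_{n\ge0}\frac{\sigma^n(n+1)^k}{(n!)^2}\|\partial^nf\|_{E_2},\qquad |u|_k=\|\zeta\|_{k+1}+\|\mu\|_k .
\]
We write $\|f\|_k'$ when $E_2$ is replaced by $E_1$. The definitions give
\begin{equation}\label{deriv}
\|f_\alpha\|_k'\le\|f\|_k,\qquad \|f_\alpha\|_k\le\|f\|_{k+2},
\end{equation}
so one unit of $k$ counts as half a derivative. By Sobolev's inequality, these norms are controlled by the $L^2$-based Gevrey-2 norms of \cite{Su23} with any larger radius.

\subsection{Estimates in Gevrey spaces}

\begin{lemma}\label{ops}
Let $k\in\{0,1,2\}$. There are absolute constants $c_0,C>0$ such that the following hold.
\begin{itemize}
\item[(a)] $\|fg\|_k\le C\|f\|_k\|g\|_k$ and $\|fg\|_1\le C(\|f\|_1\|g\|_0+\|f\|_0\|g\|_1)$.
\item[(b)] If $\|\vartheta\|_k'\le c_0$ and $j\le2$, then $\|D^j\HH(\vartheta)[\vartheta_1,\dots,\vartheta_j]f\|_k\le C\|f\|_k\prod_l\|\vartheta_l\|_k'$.
\item[(c)] If $\vartheta$ and $\tilde\vartheta$ lie in the ball $\|\cdot\|_0+\|\cdot\|_1'\le c_0$, then
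\begin{gather*}
\|\mathcal T(\vartheta)^{-1}f\|_0\le2\|f\|_0,\qquad \|\mathcal T(\vartheta)^{-1}f\|_1\le C(\|f\|_1+\|\vartheta\|_1\|f\|_0),\\
\|(\mathcal T(\vartheta)^{-1}-\mathcal T(\tilde\vartheta)^{-1})f\|_0\le C\|\vartheta-\tilde\vartheta\|_0\|f\|_0 .
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
A bounded multilinear operator between the spaces $E_j$ which commutes with translations obeys the Leibniz rule. For $n=\sum n_l$ we have
\[
\frac{n!}{\prod n_l!}\cdot\frac{(n+1)^k}{(n!)^2}\le\prod\frac{(n_l+1)^k}{(n_l!)^2}.
\]
Hence the operator has the same bound in the corresponding Gevrey norms. This proves the first part of (a). For the second part use $n_1+n_2+1\le(n_1+1)+(n_2+1)$ instead.

We use Calder\'on's theorem \cite{Cal,CMM}: for $1<r<\infty$, the operator with kernel
\[
\frac1{\alpha-\beta}\prod_{l=1}^m\Big(\frac1{\alpha-\beta}\int_\beta^\alpha\vartheta_l\Big)
\]
has norm at most $C_r^{m+1}\prod\|\vartheta_l\|_\infty$ on $L^r$. Thus $\vartheta\mapsto\HH(\vartheta)$ is bounded and holomorphic from a small ball of $E_1$ to the operators on $L$. The identity $\partial_\alpha\HH f=z_\alpha\HH(f_\alpha/z_\alpha)$ gives the same statement for operators on $E_1$, and then on $E_2$. By Cauchy's estimates and polarization, the $m$th Taylor coefficient is a multilinear operator $E_1^m\times E_2\to E_2$ of norm at most $C^{m+1}$. It commutes with translations, and summing the series gives (b).

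For real $f$ the function $\HH(0)f$ is imaginary. Therefore
\[
(\mathcal T-I)f=\Re\{(\HH(\vartheta)-\HH(0))f+\vartheta(I+\HH)f\}.
\]
By (a) and (b), $\|(\mathcal T-I)f\|_0\le Cc_0\|f\|_0$ and $\|(\mathcal T-I)f\|_1\le Cc_0\|f\|_1+C\|\vartheta\|_1\|f\|_0$. Also $\mathcal T$ is Lipschitz in $\vartheta$ for the norm $\|\cdot\|_0$. After decreasing $c_0$, the Neumann series and the resolvent identity give (c).
\end{proof}

For a function $\Psi$ on $\Pi=\{|\Im\alpha|<\frac12,\ |\zeta|<\frac12\}$ let
\[
[\Psi]=\|\Psi^\#\|_L,\qquad \Psi^\#(x)=\sup\{|\Psi(\alpha,\zeta)|:(\alpha,\zeta)\in\Pi,\ |\Re\alpha-x|<\tfrac12\}.
\]
Note that $\sup|\Psi|\le[\Psi]$.

\begin{lemma}\label{holo}
Let $\Psi(\alpha,\zeta)$ and $b(\alpha)$ be holomorphic on $\Pi$, let $k\in\{0,1,2\}$ and $\sigma\le\sigma_0$. Then
\begin{equation}\label{mult}
\|bf\|_k\le C\sup|b|\,\big(\|f\|_k+C(\sigma_0)\|f\|_{k-1}\big),
\end{equation}
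with $C$ absolute. If $\|\zeta\|_2$ and $\|\tilde\zeta\|_2$ are smaller than an absolute constant, then
\[
\|\Psi(\cdot,\zeta)\|_k\le C(\sigma_0)[\Psi],\qquad
\|\Psi(\cdot,\zeta)-\Psi(\cdot,\tilde\zeta)\|_k\le C(\sigma_0)\sup|\Psi|\,\|\zeta-\tilde\zeta\|_k .
\]
The same bounds hold with $\Psi_\zeta$ on the left.
\end{lemma}

\begin{proof}
By Cauchy's estimates, multiplication by $\partial^jb$ has norm at most $Cj!\,4^j\sup|b|$ on $E_2$. Hence
\[
\|bf\|_k\le C\sup|b|\sum_n\frac{\sigma^n}{(n!)^2}\|\partial^nf\|_{E_2}\sum_j(4\sigma)^j\frac{n!\,(n+j+1)^k}{(n+j)!}.
\]
For $j\ge1$ the last fraction is at most $(n+1)^{k-1}(j+1)^k/j!$. This proves \eqref{mult}. Similarly $|\partial^nb|\le n!\,2^nb^\#$ on $\R$, so $\|b\|_k\le C(\sigma_0)[b]$. For the remaining claims expand $\Psi=\sum\Psi_m(\alpha)\zeta^m$. We have $\Psi_m^\#\le2^m\Psi^\#$, and we sum using \eqref{mult} and Lemma \ref{ops}(a).
\end{proof}

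\section{The main results: quantitative statements}\label{statements}

\subsection{The initial data}\label{data}
Fix $T>0$ and $C_*\ge1$. For large $M$ put
\[
J=(\log M)^2,\qquad \ell=(T+1)M,\qquad c_j=\frac jJ-4i\quad(j\in\mathbb Z,\ |j|\le J\ell).
\]
An \emph{array} is a family of numbers $\beta_j\in\mathbb C$, $\nu_j\in\R$ with
\begin{equation}\label{array}
J^{-2}\le|\beta_j|\le C_*J^{-1},\qquad C_*^{-1}M\le|\nu_j|\le C_*M .
\end{equation}
We associate to it the function
\[
\Xi(z,t)=\sum_j\frac{\beta_je^{3i\nu_jt}}{(z-c_j)^4}.
\]
Choose $\rho_j\in\mathbb C$ with $9\nu_j^2|\rho_j|^2\rho_j^3=\beta_j$. Put $d_j=|\rho_j|$, $\lambda_j=-\pi\nu_jd_j^2$ and $e_k=e^{2\pi ik/3}$. The corresponding row of rotors is
\begin{equation}\label{row}
\omega^{\rm rot}=\sum_j\lambda_j\Big(\sum_{k=1}^3\delta_{c_j+\rho_je_k}-3\delta_{c_j}\Big).
\end{equation}
For large $M$,
\begin{equation}\label{sizes}
M^{-0.41}\le d_j\le M^{-0.4},\qquad |\lambda_j|d_j^3\le \frac C{JM}.
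\end{equation}

For $c\in\{0,M\}$ and a large integer $K$, the current is
\begin{equation}\label{w}
w(z)=\frac cK\sum_{k=K+1}^{2K}\Big(\frac1{(1+i2^{-k}z)^2}-1\Big).
\end{equation}
It is almost zero near the rotors, and $w+c=O(|z|^{-2})$ at infinity.

Through \eqref{ansatz}, an initial datum is a triple $(\zeta_0,\mu_0,\omega_0)$. The pair $u_0=(\zeta_0,\mu_0)$ describes the interface and the irrotational part of the velocity, and it carries the norm $|\cdot|_1$. The interface is flat when $\zeta_0=0$. In the class (PV), the vorticity varies through the positions and strengths of a fixed number of vortices. In the class (SV), it varies in the $C^1$ norm among smooth functions supported in a fixed finite union of closed discs. No symmetry is imposed.

Finally, let $D=\{|\Re z|<2\ell,\ |\Im z+4|<1\}$. Let $\mathcal G$ be the set of functions $G$ on $D\times[0,T]$ which are holomorphic in $z$ and satisfy
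\[
|G|\le M^{-0.98},\qquad |G(z,t)-G(z,s)|\le M|t-s| .
\]
This set is complete in the uniform norm.

\subsection{The main theorems}

\begin{theorem}\label{quant}
There are $M_0,\sigma_0,C$, depending only on $T$ and $C_*$, with the following property. Take $M\ge M_0$, an array, $c\in\{0,M\}$, and one of the classes {\rm(PV)}, {\rm(SV)}. Then there are $K$ and a nonempty open set $\mathcal V$ of initial vorticities in that class such that, if $\omega_0\in\mathcal V$ and $|u_0|_1<M^{-1}$ at radius $\sigma_0$, the system \eqref{euler} has a solution of the form \eqref{ansatz} on $[0,T]$ satisfying:
\begin{itemize}
\item[(a)] $|u(t)|_1\le CM^{-0.99}$ at radius $\sigma_0^{1-t/T}$, and $|\Im z|+|z_\alpha-1|\le CM^{-0.99}$;
\item[(b)] the vorticity stays within distance $2M^{-0.1}$ of the set $\{c_j\}$;
\item[(c)] both for $x=\alpha$ and for $x=\Re z(\alpha,t)$,
\[
|A(z(\alpha,t),t)-1-\Im\Xi(x,t)|\le CM^{-0.1}.
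\]
\end{itemize}
It is the only solution of this form which satisfies {\rm(a)}, {\rm(b)} and $Q^*+w+F\in\mathcal G$.
\end{theorem}

\begin{theorem}\label{synthesis}
Let $\phi:\R^2\to\R$ have Fourier transform in $C_c^\infty(\{(\xi,\tau):\xi\tau\ne0\})$. Let $\phi_M(x,t)$ be either $\phi(x+Mt,t)$ or $\phi(x,Mt)$. There is $C_*$ such that for every large $M$ some array satisfies
\[
\sup_{\R\times[0,T]}|\Im\Xi-\phi_M|\le 2(\log M)^{-1/4}.
\]
\end{theorem}

\section{A quasilinear system}\label{surface}

We solve \eqref{system} for given $w$ and $\Phi$, under the following hypothesis.
\begin{itemize}
\item[(H)] $\Phi$ and $\Phi_t$ are holomorphic on $\Pi$ and continuous in $t\in[0,T]$ for the norm $[\cdot]$. Moreover
\[
[\Phi]+[w']\le\delta,\qquad \sup|\Phi_t|\le B,\qquad \Phi_t(\cdot,0,t)=b_1+b_2,
\]
where $b_1,b_2$ are holomorphic, $b_1$ is imaginary on $\R$, and $[b_2]\le\delta$.
\end{itemize}
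The constant $B$ may be large, and no sign condition is assumed.

\begin{proposition}\label{surf}
Given $B$ and $T$, there are $\sigma_0,r_0,\delta_0,C$ such that the following holds, with norms at time $t$ taken at radius $\sigma(t)=\sigma_0^{1-t/T}$. If {\rm(H)} holds with $\delta\le\delta_0$ and $|u_0|_1\le\delta$, then \eqref{system} has a unique solution on $[0,T]$ with $u(0)=u_0$ and $\sup|u|_1\le r_0$. It satisfies
\begin{equation}\label{surfbound}
|u|_1+\|\zeta_t\|_0+\|\mu_t\|_0+\|\bar z_{tt}-\Phi_t(\cdot,0,t)\|_0\le C\delta .
\end{equation}
If $\tilde u$ is the solution for $\tilde\Phi$, with the same $w$ and $u_0$, then
\begin{equation}\label{surfstab}
|u(t)-\tilde u(t)|_0\le C\int_0^t\Delta\,ds,\qquad \Delta:=[\Phi-\tilde\Phi]+[\Phi_t-\tilde\Phi_t].
\end{equation}
\end{proposition}

\begin{proof}
We write $C_0$ for constants depending only on $B$, and $C_1$ for constants which may also depend on $T$ and $\sigma_0$.

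\emph{Step 1: the nonlinearity.} Let $1\le\sigma\le\sigma_0$ and $\delta,|u|_1,|\tilde u|_1\le r_0$, where $r_0$ is small depending on $B,T,\sigma_0$. We claim that $\N=(\N_1,\N_2)$ satisfies
\begin{align}
|\N|_1&\le C_0|u|_2+C_1(|u|_1+\delta),\label{high}\\
|\N-\tilde\N|_0&\le C_0|u-\tilde u|_1+C_1(|u-\tilde u|_0+\Delta).\label{low}
\end{align}
Since $\vartheta=t\overline{w'}+\zeta_\alpha$, the inequalities \eqref{deriv} give
\[
\|\vartheta\|_2'+\|\vartheta\|_0\le2\|\zeta\|_2+C_1\delta,\qquad \|\vartheta\|_1\le\|\zeta\|_3+C_1\delta .
\]
So Lemmas \ref{ops} and \ref{holo} apply. They yield
\begin{align*}
\|\N_1\|_k&\le C_0\|\mu\|_k+C_1\delta&&(k=0,1,2),\\
\|\N_1-\tilde\N_1\|_k&\le C_0\|\mu-\tilde\mu\|_k+C_1(\|\zeta-\tilde\zeta\|_k+\Delta)&&(k=0,1).
\end{align*}
The derivative $\partial_\alpha\N_1$ enters $Y$ only through a primed norm, so it causes no loss:
\[
\|Y\|_1\le C_1(|u|_1+\delta),\qquad \|Y-\tilde Y\|_0\le C_1(|u-\tilde u|_0+\Delta).
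\]
By (H), $\|\Re b\|_1\le C_1\delta$. Therefore
\begin{equation}\label{Wsmall}
\|Y\|_0+\|W\|_0\le C_1(|u|_1+\delta)\le1
\end{equation}
if $r_0$ is small. We apply \eqref{mult} to $b\vartheta$, and Lemma \ref{ops}(a) with \eqref{Wsmall} to $\vartheta Y$. This gives
\begin{align*}
\|W\|_1&\le C_0\|\zeta\|_3+C_1(|u|_1+\delta),\\
\|W-\tilde W\|_0&\le C_0\|\zeta-\tilde\zeta\|_2+C_1(|u-\tilde u|_0+\Delta).
\end{align*}
By Lemma \ref{ops}(c) and \eqref{Wsmall}, $\N_2$ satisfies these two bounds as well. This proves \eqref{high} and \eqref{low}.

\emph{Step 2: iteration.} With $C_0$ from \eqref{high}--\eqref{low}, choose $\kappa=4C_0$ and $\sigma_0=e^{\kappa T}$. This is possible because $C_0$ does not depend on $\sigma_0$. Now $C_1$ and $r_0$ are fixed. Put $\Lambda=\kappa+4C_1$ and
\[
\tn u_k=\sup_{t\le T}e^{-\Lambda t}|u|_k+\int_0^Te^{-\Lambda t}\big(4C_0|u|_{k+1}+4C_1|u|_k\big)\,dt .
\]
The weight $e^{-\Lambda t}\sigma(t)^n$ has logarithmic derivative $-4C_0(n+1)-4C_1$. Integrating by parts in $t$ for each $n$ and summing, we find for any $f$
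\[
\tn{u_0+{\textstyle\int_0^t}f}_k\le2|u_0|_k+2\int_0^Te^{-\Lambda t}|f|_k\,dt .
\]
Hence the map $\mathcal Pu=u_0+\int_0^t\N(u)$ satisfies
\[
\tn{\mathcal Pu}_1\le\tfrac12\tn u_1+2(1+C_1T)\delta,\qquad
\tn{\mathcal Pu-\tilde{\mathcal P}\tilde u}_0\le\tfrac12\tn{u-\tilde u}_0+2C_1\int_0^T\Delta\,dt .
\]
Consider the set of $u\in C([0,T];E_2\times E_2)$ with $\tn u_1\le4(1+C_1T)\delta$. It is complete for $\tn\cdot_0$ by Fatou's lemma, and its elements satisfy $|u|_1\le r_0$ if $\delta_0$ is small. By interpolation, $u$ and $\N(u)$ are continuous in $t$ in every Sobolev norm. So $\mathcal P$ is a contraction of this set, and its fixed point solves \eqref{system}.

The second inequality also gives uniqueness and, applied on $[0,t]$, the bound \eqref{surfstab}. Finally \eqref{surfbound} follows from the bound on $\N_1$, \eqref{Wsmall} and \eqref{acc}.
\end{proof}

\section{Estimates for the vortices}\label{estimates}

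In this section the vorticity moves in the whole plane with velocity $\overline{Q+G}$, where $G\in\mathcal G$ is given. The self-induced velocity of a point vortex is omitted. Constants $C$ depend only on $T$ and $C_*$, and $M$ is large. Put $m(z)=M/(M+|z|)$. Then
\begin{equation}\label{sum}
\sum_jJ^{-1}|z-c_j|^{-2}\le Cm(z),\qquad |\Xi(z,t)|\le Cm(z)\qquad(\Im z\ge-2).
\end{equation}

\subsection{The row of rotors}

\begin{proposition}\label{rotors}
For every $G\in\mathcal G$, the point vortex motion starting from \eqref{row} exists on $[0,T]$. The $j$th rotor stays within $M^{-0.1}$ of $c_j$, and all mutual distances stay above $\frac14\min d_j$. For $\Im z\ge-2$,
\begin{equation}\label{Qbound}
|Q|\le CM^{-1}m(z),\qquad |Q_t+\tfrac12\Xi|\le CM^{-0.1}m(z).
\end{equation}
\end{proposition}

\begin{proof}
Consider the $j$th rotor, and drop the index $j$ from $\lambda,\nu,d$. Let $z_0$ be its central vortex and $z_1,z_2,z_3$ the others. Define complex coordinates $\rho,p,q$ by
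\[
z_k-z_0=\rho\,\xi_k,\qquad \xi_k=e_k+p+q\bar e_k .
\]
Initially $\rho=\rho_j$ and $p=q=0$. We assume that every rotor satisfies
\begin{equation}\label{boot}
|p|\le M^{-1},\qquad|q|\le M^{-0.75},\qquad \tfrac12d\le|\rho|\le2d,\qquad|z_0-c_j|\le\tfrac12M^{-0.1}
\end{equation}
on some interval $[0,t_*]\subset[0,T]$, and we improve these bounds. They keep the vortices apart and inside $D$, so by continuity they then hold on $[0,T]$. By \eqref{sizes} they imply $|p|\le d^2$ and $|q|\le d$.

\emph{Step 1: the surrounding field.} The rotor induces the field
\begin{equation}\label{multipole}
Q_j(z)=\frac1{2\pi i}\sum_{n\ge1}\frac{I_n}{(z-z_0)^{n+1}},\qquad I_n=\lambda\rho^n\sum_k\xi_k^n .
\end{equation}
Here $I_1=3\lambda\rho p$ and $I_2=3\lambda\rho^2(p^2+2q)$ are $O(|\lambda|d^3)$, and $|I_n|\le3|\lambda|(4d)^n$. So
\[
|Q_j(z)|\le\frac C{JM}\big(|z-c_j|^{-2}+|z-c_j|^{-4}\big)\qquad\text{for }|z-c_j|\ge\frac1{2J}.
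\]
With \eqref{sum} this gives the first bound in \eqref{Qbound}. It also shows that $g=G+\sum_{j'\ne j}Q_{j'}$ is bounded by $2M^{-0.98}$ for $|z-c_j|\le1/(2J)$. On the disc of half this radius, $g$ and its first three derivatives are therefore bounded by
\[
U:=M^{-0.97}.
\]

\emph{Step 2: the equations.} The point vortex equations give
\begin{gather*}
\frac d{dt}\overline{\rho\xi_k}=\frac\lambda{2\pi i\rho}H_k(p,q)+g(z_k)-g(z_0),\\
H_k=\sum_{l\ne k}\frac1{\xi_k-\xi_l}-\frac3{\xi_k}+\sum_l\frac1{\xi_l},
\end{gather*}
where $k,l\in\{1,2,3\}$. The functions $H_k$ are holomorphic near $(0,0)$, with $\sum H_k=0$ and $H_k(0,0)=-2\bar e_k$. Since $\xi_{k+1}(p,q)=e_1\xi_k(\bar e_1p,e_1q)$, we have
\[
H_{k+1}(p,q)=\bar e_1H_k(\bar e_1p,e_1q).
\]
Hence $\sum e_kH_k$ contains only monomials $p^rq^s$ with $r\equiv s$ modulo $3$, and $\sum\bar e_kH_k$ only those with $r\equiv s+1$. Thus, for some absolute constant $\gamma$,
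\[
\tfrac13\sum e_kH_k=-2+O(|pq|+|p|^3+|q|^3),\qquad \tfrac13\sum\bar e_kH_k=\gamma q^2+O(|p|+|q|^3).
\]
Also
\[
g(z_k)-g(z_0)=g'(z_0)\rho\xi_k+\tfrac12g''(z_0)\rho^2\xi_k^2+O(Ud^3).
\]
Put $\varpi=\lambda/(2\pi i|\rho|^2)$. This number is purely imaginary and of size $O(M)$. We average the equations against $1$, $e_k$ and $\bar e_k$, and use $|p|\le d^2$, $|q|\le d$. The result is
\begin{align}
\frac d{dt}\overline{\rho p}&=O(Ud^3),\label{eqp}\\
\frac1{\bar\rho}\frac{d\bar\rho}{dt}&=-2\varpi+O\big(M(|pq|+|p|^3+|q|^3)+Ud\big),\label{eqrho}\\
\frac1{\bar\rho}\frac d{dt}\overline{\rho q}&=\varpi\gamma q^2+O\big(M|p|+M|q|^3+U\big).\label{eqq}
\end{align}

\emph{Step 3: improving \eqref{boot}.} By \eqref{eqp},
\[
|p|\le CUd^2\le CM^{-1.77}.
\]
The error in \eqref{eqrho} is then $O(M^{-1.25})$. Taking the real part gives $|\rho|=d(1+O(M^{-1.25}))$. Since $\lambda=-\pi\nu d^2$, it follows that
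\begin{equation}\label{phase}
\dot\rho/\rho=i\nu+O(M^{-0.25}),\qquad \rho=\rho_je^{i\nu t}\big(1+O(M^{-0.25})\big).
\end{equation}
Next, \eqref{eqrho} and \eqref{eqq} give
\[
\dot{\bar q}=\varpi(2\bar q+\gamma q^2)+O(M^{-0.77})=2\varpi\,\partial_qV+O(M^{-0.77}),\qquad V=|q|^2+\tfrac13\Re(\gamma q^3).
\]
We have $\dot V=2\Re(\overline{\partial_qV}\,\dot{\bar q})$, and the main term drops out because $\varpi$ is imaginary. So $|\dot V|\le CM^{-0.77}V^{1/2}$, which gives
\[
|q|\le CM^{-0.77}.
\]
Finally
\[
\dot{\bar z}_0=-\frac\lambda{2\pi i\rho}\sum_l\frac1{\xi_l}+g(z_0)=O\big(Md(|p|+|q|)+U\big)=O(M^{-0.17}).
\]
All four bounds in \eqref{boot} have been improved.

\emph{Step 4: the time derivative.} By \eqref{eqp}, \eqref{eqq} and \eqref{phase}, $\frac d{dt}(\rho\xi_k)=i\nu\rho(e_k+O(M^{-1}))$. Therefore
\[
\dot I_n=in\nu\lambda\rho^n\Big(\sum_ke_k^n+O(2^nM^{-0.77})\Big).
\]
We differentiate \eqref{multipole} for $\Im z\ge-2$, and compare each term with $|\nu\lambda|d^3|z-c_j|^{-2}$, which is at most $CJ^{-1}|z-c_j|^{-2}$. The term containing $\dot I_1$ has relative size $O(U/M)$ by \eqref{eqp}. The term containing $\dot I_2$ has relative size $O(M^{-0.77}/d)=O(M^{-0.36})$. Those with $n\ge4$ add up to $O(d)$, and those containing $\dot z_0$ to $O(M^{-1})$. For $n=3$ we use \eqref{phase} and $9\nu\lambda\rho_j^3/(2\pi)=-\beta_j/2$. Altogether
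\[
\partial_tQ_j=-\frac{\beta_je^{3i\nu t}}{2(z-c_j)^4}+O\Big(\frac{M^{-0.17}}{J|z-c_j|^2}\Big).
\]
Summing over $j$ with \eqref{sum} completes the proof.
\end{proof}

\subsection{An open set of vorticities}
For smooth vorticity we cut off the stream function of $\bar G$ near $\partial D$. This extends $\bar G$ from a neighborhood of the row to a compactly supported divergence free field, all of whose spatial derivatives are controlled by $\sup|G|$. The classical theory of the planar Euler equations \cite{MB} then gives a unique smooth solution on $[0,T]$. Its $C^1$ norm and the size of its support are bounded in terms of those of $\omega_0$, uniformly in $G\in\mathcal G$.

\begin{proposition}\label{open}
Each of the two classes contains a nonempty open set $\mathcal V$ with the following properties. For $\omega_0\in\mathcal V$ and $G\in\mathcal G$, the vorticity stays within $2M^{-0.1}$ of $\{c_j\}$, and \eqref{Qbound} holds with $C$ depending only on $T,C_*$. If $\tilde Q$ corresponds to $\tilde G\in\mathcal G$ and the same $\omega_0$, then for $\Im z\ge-2$
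\begin{equation}\label{Qstab}
|Q-\tilde Q|\le C_{\mathcal V}\,m(z)\int_0^t\mathsf d(s)\,ds,\qquad |Q_t-\tilde Q_t|\le C_{\mathcal V}\,m(z)\,\mathsf d(t),
\end{equation}
where $\mathsf d(t)=\sup_{D\times[0,t]}|G-\tilde G|$.
\end{proposition}

\begin{proof}
Now $M$ is fixed. If $v$ denotes the transporting velocity, then
\begin{equation}\label{Qt}
Q_t(z,t)=\frac1{2\pi i}\int\frac{v(y,t)\,\omega(dy,t)}{(z-y)^2}.
\end{equation}
In the class (PV), take for $\mathcal V$ a small neighborhood of \eqref{row}. The claims follow from Proposition \ref{rotors} and Gronwall's inequality, because the vortices remain separated uniformly in $G$.

In the class (SV), Lemma \ref{cores} in the appendix provides a smooth vorticity, supported in a union of small discs, which satisfies \eqref{Qbound}. The flow keeps these discs within $\frac32M^{-0.1}$ of $\{c_j\}$. Consider data supported in the same discs and bounded in $C^1$. The Biot--Savart operator is bounded on $L^2$ of a bounded set, so the energy estimate for the difference of two solutions gives
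\[
\|\omega(t)-\tilde\omega(t)\|_{L^2}\le C'\|\omega_0-\tilde\omega_0\|_{L^2}+C'\int_0^t\mathsf d(s)\,ds ,
\]
with $C'$ independent of $G,\tilde G$. For $G=\tilde G$ and nearby data, interpolation with the $L^\infty$ bound shows that the velocities, and hence the flows, are uniformly close. So the support condition persists in a small neighborhood $\mathcal V$. By \eqref{Qt}, the same estimate gives the persistence of \eqref{Qbound}, and also \eqref{Qstab}.
\end{proof}

\section{Proof of Theorem \ref{quant}}\label{coupling}

Take $\mathcal V$ from Proposition \ref{open}, and fix $\omega_0\in\mathcal V$ and $u_0$. We look for a fixed point of the map $G\mapsto Q^*+w+F$.

\medskip
\noindent\textbf{Step 1: the current.} For $\Im s\le\frac12$ we have $|1+is|\ge\frac12$ and $1+|s|\le C|1+is|$. Moreover $|\Im(1+is)^{-2}|\le C\min(|s|,|s|^{-2})$. Summing over $s=2^{-k}z$ in \eqref{w}, we obtain for $\Im z\le2$
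\begin{equation}\label{wbounds}
|w|\le\min\big(5M,\ CM2^{-K}|z|\big),\qquad |\Im w|\le\frac{CM}K,\qquad |w'|\le\frac{CM}{K(1+|z|)}.
\end{equation}
We take $K\ge M^3$, so that $|w'|\le CM^{-2}m$. By dominated convergence we may increase $K$, independently of $G$, until
\begin{equation}\label{Kchoice}
\sup_D|w|\le M^{-1},\qquad \big[\,m\min(1,|w^\dagger|)\,\big]\le M^{-1}.
\end{equation}

\medskip
\noindent\textbf{Step 2: the surface.} Let $G\in\mathcal G$, let $Q$ be given by Proposition \ref{open}, and define $\Phi$ by \eqref{Phi}. By \eqref{sum}, \eqref{Qbound} and Cauchy's estimates,
\[
|S|+|S'|\le CM^{-1}m,\qquad |S_t|+|S_t'|\le Cm\qquad\text{for }|\Im z|\le\tfrac32 .
\]
For $(\alpha,\zeta)\in\Pi$, the bounds \eqref{wbounds} give $|\Im Z|\le\frac32$ and $|Z-\alpha|\le CM$. In particular $m$ is comparable to $m(\alpha)$ on the triangle with vertices $\alpha$, $\alpha+\zeta$, $Z$. Since $\Phi_t=S_t(Z,t)+(S'+w')(Z)\,w^\dagger(\alpha)$, it follows that
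\begin{equation}\label{Phibounds}
|\Phi|\le CM^{-1}m(\alpha),\qquad |\Phi_t-S_t(\alpha+\zeta,t)|\le Cm(\alpha)\min(1,|w^\dagger(\alpha)|).
\end{equation}
We have $[m]\le CM^{0.01}$. Thus (H) holds with
\[
\delta=CM^{-0.99},\qquad B=C,\qquad b_1=S_t(\cdot,t).
\]
The continuity in time follows from \eqref{Qt} and dominated convergence. As $B$ does not depend on $M$, Proposition \ref{surf} applies for large $M$. It provides $u$, and hence $z$ and $F$. By \eqref{surfbound} and \eqref{wbounds}, $|\Im z|+|z_\alpha-1|\le C\delta$.

\medskip
\noindent\textbf{Step 3: the fixed point.} Put $\mathcal FG=(Q^*+w+F)|_D$. On $D$ we have $|Q^*|\le C/M$ and $|Q_t^*|\le C$. The surface is a graph of small slope at distance at least $2$ from $D$. Therefore H\"older's inequality in \eqref{ansatz} gives
\[
|F|\le C\|\mu\|_{L^{100}}\le C\delta,\qquad |F_t|\le C\|\mu_t\|_{L^{100}}+CM\|\mu\|_{L^{100}}\le CM\delta ,
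\]
where we used $|z_t|+|z_{t\alpha}|\le CM$. Hence $\mathcal F$ maps $\mathcal G$ into itself for large $M$.

For two fields $G,\tilde G$, the bounds \eqref{Qstab} give $\Delta(t)\le C'\mathsf d(t)$, where $C'$ may depend on $M$ and $\mathcal V$. Also $|F-\tilde F|\le C|u-\tilde u|_0$ on $D$. By \eqref{surfstab} and \eqref{Qstab},
\[
\sup_{D\times[0,t]}|\mathcal FG-\mathcal F\tilde G|\le C'\int_0^t\mathsf d(s)\,ds .
\]
Some iterate of $\mathcal F$ is therefore a contraction, and $\mathcal F$ has a unique fixed point.

At the fixed point the vorticity is transported by $\overline{Q+G}=v$, and \eqref{bc} holds. So we have a solution of \eqref{euler} satisfying (a) and (b). Conversely, a solution in the class described in the theorem defines a fixed point of $\mathcal F$. This proves uniqueness.

\medskip
\noindent\textbf{Step 4: the Taylor sign coefficient.} By \eqref{surfbound}, \eqref{Kchoice} and \eqref{Phibounds},
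\[
\bar z_{tt}=S_t(\alpha,t)+O(\delta)=2i\Im Q_t(\alpha,t)+O(\delta).
\]
Since $z_\alpha=1+O(\delta)$, the formula \eqref{Aformula} and the bound \eqref{Qbound} give
\[
A(z(\alpha,t),t)=1-2\Im Q_t(\alpha,t)+O(\delta)=1+\Im\Xi(\alpha,t)+O(M^{-0.1}).
\]
Finally $|\Xi|+|\Xi'|\le Cm$ on $\R$, so by \eqref{Kchoice}
\[
|\Xi(\Re z(\alpha,t),t)-\Xi(\alpha,t)|\le Cm(\alpha)\min(1,|w(\alpha)|)+C\delta\le C\delta .
\]
This proves (c). \qed

\section{Applications: prescribing the Taylor sign coefficient}\label{applications}

\subsection{Proof of Theorem \ref{synthesis}}
Constants here depend on $\phi$ and $T$. Write $\phi=\iint\hat\phi\,e^{i(\xi x+\tau t)}d\xi\,d\tau$, and let
\[
\mathsf k(x)=\frac1{(x+4i)^4}=\frac16\int_0^\infty\xi^3e^{-4\xi}e^{i\xi x}\,d\xi .
\]
Convolution with $\mathsf k$ multiplies $e^{i\xi x}$ by $\frac\pi3\xi^3e^{-4\xi}$ when $\xi>0$. Define a Schwartz function $\psi$ by
\[
\hat\psi=\frac{6i}\pi\,\mathbf 1_{\xi>0}\,\xi^{-3}e^{4\xi}\hat\phi ,
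\]
and form $\psi_M$ from $\psi$ as $\phi_M$ is formed from $\phi$. Since $\phi$ is real, $\phi_M=\Im(\mathsf k*\psi_M)$, with convolution in $x$.

The functions $\psi_M$ and $\partial_x\psi_M$ are bounded uniformly in $M$. Moreover $|\psi_M|\le C/M$ for $|x|\ge\ell$ and $0\le t\le T$. So the Riemann sum
\[
\Xi_0(x,t)=\frac1J\sum_{|j|\le J\ell}\mathsf k(x-j/J)\,\psi_M(j/J,t)
\]
satisfies $|\Im\Xi_0-\phi_M|\le C/J$ on $\R\times[0,T]$.

Next we write $\psi_M(y,t)=\int\Gamma(y,s)e^{iMst}ds$. In the two cases, respectively,
\[
\Gamma(y,s)=\int\hat\psi\Big(s-\frac\tau M,\tau\Big)e^{i(s-\tau/M)y}\,d\tau,\qquad
\Gamma(y,s)=\int\hat\psi(\xi,s)e^{i\xi y}\,d\xi .
\]
In both cases $|\Gamma|\le C$. For large $M$, $\Gamma$ vanishes unless $s$ lies in a fixed set $\mathcal I=\{s_*\le|s|\le s^*\}$ with $s_*>0$. Let the $s_j$ be independent and uniformly distributed on $\mathcal I$, and put
\[
\nu_j=\tfrac13Ms_j,\qquad \beta_j=|\mathcal I|\,J^{-1}\,\Gamma(j/J,s_j).
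\]
The expectation of the resulting function $\Xi$ is $\Xi_0$.

Hoeffding's inequality \cite{Hoe} states that a sum of independent real variables with $|X_j|\le b_j$ deviates from its mean by more than $\epsilon$ with probability at most $2\exp(-\epsilon^2/(2\sum b_j^2))$. Here $b_j=CJ^{-1}|\mathsf k(x-j/J)|$, so $\sum b_j^2\le C/J$. For each $(x,t)$ we obtain
\[
\mathbb P\big(|\Im(\Xi-\Xi_0)(x,t)|>J^{-1/8}\big)\le2\exp\big(-(\log M)^{3/2}/C\big).
\]
A grid of mesh $M^{-2}$ in $[-2\ell,2\ell]\times[0,T]$ has $O(M^5)$ points. For large $M$, some choice of the $s_j$ therefore gives $|\Im(\Xi-\Xi_0)|\le J^{-1/8}$ on the whole grid. Both $\Xi$ and $\Xi_0$ have Lipschitz constant $O(M)$, and both are $O(M^{-3})$ for $|x|\ge2\ell$. So the bound extends to $\R\times[0,T]$ with an additional error $O(M^{-1})$.

Finally, replace each $\beta_j$ with $|\beta_j|<J^{-2}$ by $J^{-2}$. This changes $\Xi$ by $O(1/J)$ and produces an array. The total error is at most $J^{-1/8}+C/J\le2(\log M)^{-1/4}$. \qed

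\subsection{Conclusion of the proofs of Theorems \ref{main} and \ref{mainL}}
For $R>0$, the scaling
\begin{equation}\label{scaling}
v\mapsto R^{1/2}v(z/R,t/R^{1/2}),\qquad P\mapsto RP(z/R,t/R^{1/2})
\end{equation}
preserves \eqref{euler} and the values of $A$. In Theorem \ref{main} we may therefore assume $h=4$.

Extend $a-1$ to a function in $C_0(\R^2)$, and approximate it by a Schwartz function. Then approximate the Fourier transform of the latter in $L^1$, and take a real part. This gives $\phi$ as in Theorem \ref{synthesis} with $|1+\phi-a|\le\varepsilon/2$ on $\R\times[0,T]$.

For Theorem \ref{main}, take the array which approximates $\phi(x+Mt,t)$, and apply Theorem \ref{quant} with $c=M$. Then make the Galilean transformation $v\mapsto v(z-Mt,t)+M$. The new velocity vanishes at infinity. The new surface is $\alpha+t(\bar w+M)+\zeta$, which differs from $\alpha$ by a square integrable Gevrey-2 function. By Theorem \ref{quant}(c), the coefficient at the surface point with abscissa $x$ is
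\[
1+\Im\Xi(x-Mt,t)+O(M^{-0.1})=1+\phi(x,t)+O\big((\log M)^{-1/4}\big).
\]
For large $M$ this gives (3), while (1) and (2) follow from Theorem \ref{quant}(a) and (b).

For Theorem \ref{mainL}, take the array which approximates $\phi(x,Mt)$, and apply Theorem \ref{quant} with $c=0$. Then
\[
A(z(\alpha,t),t)=1+\phi(\alpha,Mt)+O\big((\log M)^{-1/4}\big).
\]
Apply \eqref{scaling} with $R=M^2$. For large $M$, the Lagrangian parametrization $M^2z(\alpha,t/M)$ has the required properties. \qed

\appendix
\section{Smooth vortex cores}

Fix $M$ and an array. Let $\chi\ge0$ be smooth, radial and nonincreasing, with integral one and support in the unit disc. Replace each vortex $\lambda\delta_y$ of \eqref{row} by the core $\lambda r^{-2}\chi((\cdot-y)/r)$. Let $Q^r$ and $Q^0$ be the fields of the smooth vorticity and of the point vortices, both moving in the same $G\in\mathcal G$.

\begin{lemma}\label{cores}
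For small $r$, the image under the flow of each initial disc of radius $r$ stays within $Cr^{1/5}$ of the corresponding point vortex on $[0,T]$. Moreover
\[
|Q^r-Q^0|+|Q^r_t-Q^0_t|\le Cr^{1/10}m(z)\qquad(\Im z\ge-2).
\]
Here $C$ depends on $M$ and the array, but not on $r$ or $G$.
\end{lemma}

The first assertion is a form of the localization theorem of Marchioro and Pulvirenti \cite{MP}; we prove it with a higher moment, as in \cite{ISG}. Localization alone does not control $Q_t$, because a core which is not round contributes to it through its own rotation. We exclude this by the near conservation of the energy of each core, an idea also used in \cite{Mey,CW}.

\begin{proof}
We argue up to the first time at which one of the transported discs reaches distance $\frac1{40}\min d_j$ from its point vortex. Write one core as $\lambda\varrho$, where $\varrho$ is a probability density with center of mass $y(t)$, and use the coordinate $x=z-y(t)$. The core is transported by
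\[
v_{\rm self}+\bar g,\qquad v_{\rm self}(x)=\frac{i\lambda}{2\pi}\int\frac{\varrho(x')\,dx'}{\bar x-\bar x'} .
\]
Here $g$ is the sum of $G$ and the fields of the other cores. It is holomorphic near the core, with bounded derivatives. We have $\dot y=\int\bar g\varrho$.

\emph{Step 1: localization.} Let $\Theta_n=\int|x|^n\varrho$. The self-induced velocity preserves $\Theta_2$, so $\dot\Theta_2\le C\Theta_2$ and $\Theta_2\le Cr^2$.

The field $\bar g-\dot y$ contributes at most $C\Theta_8$ to $\dot\Theta_8$. After symmetrization, the contribution of $v_{\rm self}$ is a constant times
\[
\iint (x\wedge x')\Big(\frac{|x|^6-|x'|^6}{|x-x'|^2}-|x|^4+|x'|^4\Big)\varrho(x)\varrho(x')\,dx\,dx' .
\]
The last two terms in the bracket could be inserted because $\int x\varrho=0$. The kernel is bounded by $C(|x|^4|x'|^2+|x|^2|x'|^4)$. Indeed, if $|x'|\le|x|/2$ the bracket is $O(|x|^3|x'|)$, and if $|x|$ and $|x'|$ are comparable we use $|x\wedge x'|\le|x||x-x'|$. Thus
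\[
\dot\Theta_8\le C\Theta_8+C\Theta_2\Theta_4\le C\Theta_8+Cr^2\Theta_8^{1/2},\qquad\text{so}\qquad\Theta_8\le Cr^4 .
\]

Put $s=r^{1/5}$, and consider a particle with $|x|\ge s$. The part of the core in $|x'|\le s/2$ gives it a radial velocity of at most $C\Theta_1s^{-2}\le Cs$. The rest has mass at most $Cr^4s^{-8}$ and density at most $Cr^{-2}$. It therefore induces a velocity of at most $C(r^2s^{-8})^{1/2}=Cs$. Hence $\frac d{dt}|x|\le C|x|$ whenever $|x|\ge s$, and the transported disc lies in $|x|\le Cs$.

The centers now solve the point vortex equations up to an error $O(s)$. By Gronwall's inequality they stay within $Cs$ of the point vortices. For small $r$ the argument therefore extends to $[0,T]$.

\emph{Step 2: the cores stay round.} Let
\[
\mathcal K=\iint\frac{x-x'}{\bar x-\bar x'}\,\varrho(x)\varrho(x')\,dx\,dx',\qquad \mathcal E=\iint\log|x-x'|\,\varrho(x)\varrho(x')\,dx\,dx' .
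\]
For $f$ holomorphic near the core, symmetrization gives
\begin{equation}\label{self}
\int f\,v_{\rm self}\,\varrho=\frac{i\lambda}{4\pi}f'(y)\,\mathcal K+O(s\sup|f''|).
\end{equation}
Since $|\mathcal K|\le1$, \eqref{Qt} and \eqref{self} show that the field of each core has a bounded time derivative near the other cores. Together with the definition of $\mathcal G$, this shows that $g'(y(t),t)$ is Lipschitz in $t$, uniformly in $r$ and $G$.

The self-induced velocity preserves $\mathcal E$. Using also \eqref{self} with $f=2x$, we find
\[
\dot{\mathcal E}=\Re\big(g'(y,t)\,\mathcal K\big)+O(s),\qquad \frac d{dt}\int x^2\varrho=\frac{i\lambda}{2\pi}\mathcal K+O(r^2).
\]
We eliminate $\mathcal K$ and integrate by parts in time. As $|\int x^2\varrho|\le Cr^2$, this gives $\mathcal E(t)\le\mathcal E(0)+Cs$.

The Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, applied to the kernel $\log_+(R/|x|)$ with $R$ large, shows that $\varrho(0)$ minimizes $\mathcal E$ among its compactly supported rearrangements. The map $x\mapsto x\cosh\tau+e^{i\theta}\bar x\sinh\tau$ preserves area. For $|\tau|\le1$, the image of $\varrho(t)$ under this map has energy
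\[
\mathcal E(t)+\tau\Re(e^{-i\theta}\mathcal K)+O(\tau^2),
\]
and this is at least $\mathcal E(0)$. Choosing $\theta$ with $e^{-i\theta}\mathcal K=-|\mathcal K|$ and $\tau=s^{1/2}$, we conclude that $|\mathcal K|\le Cs^{1/2}$.

The bound for $Q^r-Q^0$ follows from Step 1. In \eqref{Qt}, the contribution of $\bar g$ differs from that of the point vortex by $O(s\,m(z))$, again by Step 1. The contribution of $v_{\rm self}$ is $O(s^{1/2}m(z))$, by \eqref{self} with $f=(z-\cdot)^{-2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABH} T. Alazard, P. Baldi and D. Han-Kwan, \emph{Control of water waves}, J. Eur. Math. Soc. 20 (2018).
\bibitem{CaS} H. E. Cabral and D. S. Schmidt, \emph{Stability of relative equilibria in the problem of $N+1$ vortices}, SIAM J. Math. Anal. 31 (1999).
\bibitem{Cal} A. P. Calder\'on, \emph{Cauchy integrals on Lipschitz curves and related operators}, Proc. Nat. Acad. Sci. USA 74 (1977).
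\bibitem{CW} D. Cao and G. Wang, \emph{Global persistence of nearly radial concentrated vortices in a bounded domain}, arXiv:2609.00645.
\bibitem{CCFGL} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and M. L\'opez-Fern\'andez, \emph{Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves}, Ann. of Math. 175 (2012).
\bibitem{CMM} R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982).
\bibitem{CoS} D. Coutand and S. Shkoller, \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Ebin} D. G. Ebin, \emph{The equations of motion of a perfect fluid with free boundary are not well posed}, Comm. Partial Differential Equations 12 (1987).
\bibitem{Hao} C. Hao, \emph{Rayleigh--Taylor instability and Hadamard ill-posedness for the rotating free-boundary Euler equations in three dimensions}, arXiv:2611.15083.
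\bibitem{HP} E. Haus and S. Pasquali, \emph{Controllability for 2D water waves: effects of bottom topography and constant vorticity}, arXiv:2609.09014.
\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).
\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.
\bibitem{ISG} D. Iftimie, T. C. Sideris and P. Gamblin, \emph{On the evolution of compactly supported planar vorticity}, Comm. Partial Differential Equations 24 (1999).
\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{Lin} H. Lindblad, \emph{Well-posedness for the motion of an incompressible liquid with free surface boundary}, Ann. of Math. 162 (2005).
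\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Vortices and localization in Euler flows}, Comm. Math. Phys. 154 (1993).
\bibitem{Mey} D. Meyer, \emph{Long time confinement of multiple concentrated vortices}, arXiv:2506.01477.
\bibitem{MS} G. K. Morikawa and E. V. Swenson, \emph{Interacting motion of rectilinear geostrophic vortices}, Phys. Fluids 14 (1971).
\bibitem{Pis} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique.
\bibitem{SSW} L. Su, Q. Su and S. Wang, \emph{Global regularity for 2D gravity water waves with two retreating point vortices}, arXiv:2609.01250.
\bibitem{Su20} Q. Su, \emph{Long time behavior of 2d water waves with point vortices}, Comm. Math. Phys. 380 (2020); arXiv:1812.00540.
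\bibitem{Su23} Q. Su, \emph{On the transition of the Rayleigh--Taylor instability in 2d water waves}, arXiv:2007.13849.
\bibitem{Tay} G. I. Taylor, \emph{The instability of liquid surfaces when accelerated in a direction perpendicular to their planes. I}, Proc. Roy. Soc. London Ser. A 201 (1950).
\bibitem{Wu97} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997).
\bibitem{Wu99} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. 12 (1999).
\end{thebibliography}

\end{document}
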